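# A short proof that there is a projectively universal countable metrizable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov and Uspenskij proved that there is a countable metrizable group of which every countable metrizable group is a quotient, and that every Polish group is a quotient of its completion. We give a half-page construction of such a group. The generators and the neighbourhoods of the identity are each given by one formula, and all verifications are coordinatewise.

## 1. Introduction

Throughout, $\mathbb N=\{0,1,2,\dots\}$, and finite sets count as countable. A *quotient map* is a continuous open surjective homomorphism of topological groups. We call $H$ a *quotient* of $G$ if there is a quotient map $G\to H$. For Hausdorff $H$, this means that $H$ is topologically isomorphic to $G/N$ for a closed normal subgroup $N$. A member of a class of topological groups is *projectively universal* if every member of the class is a quotient of it.

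**Theorem** (Pestov–Uspenskij [PU]).

**(a)** *There is a countable metrizable group $G$ such that every countable metrizable group is a quotient of $G$.*

**(b)** *The completion $\widehat G$ of any such group is a Polish group, and every Polish group is a quotient of $\widehat G$.*

### Previous proofs

Ding [D] constructed the first projectively universal Polish group, answering a question of Kechris. He used the Ding–Gao metrics on free groups, and his group has recently been studied further in [DLP]. Pestov and Uspenskij proved the stronger statement (a) in two ways. Their proofs are the simplest known to me.

1. The first, due to Pestov [PU, §3], topologizes a free group using the symmetric products of Roelcke and Dierolf and a family of functions defined by recursion on reduced words. It constructs a surjection of the generators onto the target group subject to a growth condition. An induction on word length then compares those functions with the "scales" of the target group.

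2. The second, due to Uspenskij [PU, §4], starts from his theorem [U] that some second countable group $\Gamma$ contains a copy of every second countable group. It refines the topology of $\Gamma^{\mathbb N}$ to a zero-dimensional one. It then forms a group of continuous $\Gamma$-valued functions on this space, defined piecewise over a countable Boolean algebra of clopen sets. The topology is generated by conjugates of uniform neighbourhoods, and a continuity argument shows that the evaluation maps are open.

### What is new

The contribution of this note is a simpler proof of (a). It uses no free groups, symmetric products or scales, no universal group $\Gamma$, and no topology on an index set. It relies only on the standard description of a metrizable group topology by neighbourhoods of the identity.

Two ideas come from the earlier proofs. The diagonal choice of neighbourhoods in (1) below is that of [PU, Lemma 3.6], and a similar choice occurs in the proof of [D, Theorem 3.1]. Working in a product of all countable metrizable groups, and replacing some coordinates of an element by $1$, comes from [PU, §4]. No result of either paper is assumed.

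The new point is to make the diagonal choice in every factor *first*, and to cut off the generators using those same neighbourhoods. The resulting boxes already form a neighbourhood base for a group topology, and each box projects onto each of its sides. In [PU, §4] the boxes must be intersected with their conjugates. The machinery there serves to show that these smaller sets still have large projections, and that step now disappears.

## 2. Proof of (a)

Neighbourhoods need not be open. Recall that subsets $W_0\supseteq W_1\supseteq\cdots$ of a group $G$ form a neighbourhood base at $1$ for a Hausdorff group topology provided that

- **(i)** $\bigcap_n W_n=\{1\}$;
- **(ii)** $W_{n+1}W_{n+1}^{-1}\subseteq W_n$ for all $n$;
- **(iii)** for every $g\in G$ and every $n$ there is $r$ with $gW_rg^{-1}\subseteq W_n$.

See [B, Ch. III, §1]. This topology is first countable, hence metrizable by the Birkhoff–Kakutani theorem [K, Theorem 9.1].

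**The construction.** Let $(H_i)_{i\in I}$ be the family of all metrizable topological groups whose underlying set is a subset of $\mathbb N$. Every countable metrizable group is isomorphic to one of them.

For each $i$, enumerate $H_i=\{h_{i,k}:k\in\mathbb N\}$, allowing repetitions. Choose a neighbourhood base $H_i=V_{i,0}\supseteq V_{i,1}\supseteq\cdots$ at $1$ such that

$$
V_{i,n+1}V_{i,n+1}^{-1}\subseteq V_{i,n}
\qquad\text{and}\qquad
h_{i,k}^{\pm1}\,V_{i,n+1}\,h_{i,k}^{\mp1}\subseteq V_{i,n}\quad\text{for all }k\le n.
\tag{1}
$$

This is possible by recursion on $n$. Given $V_{i,n}$, these are finitely many conditions on $V_{i,n+1}$, so every sufficiently small ball about $1$ satisfies them. Take such a ball of radius less than $2^{-n}$.

For $m,k\in\mathbb N$, define an element $x_{m,k}$ of the abstract group $\prod_{i\in I}H_i$ by

$$
x_{m,k}(i)=
\begin{cases}
h_{i,k}&\text{if }h_{i,k}\in V_{i,m},\\
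1&\text{otherwise.}
\end{cases}
$$

Let $G$ be the countable subgroup generated by these elements, and put

$$
W_n=G\cap\prod_{i\in I}V_{i,n}.
$$

**The sets $W_n$ define a metrizable group topology on $G$.** They decrease, and (i) and (ii) hold because they hold in each coordinate. The $i$-th coordinate of $x_{m,k}$ is either $h_{i,k}$ or $1$, so (1) gives

$$
x_{m,k}^{\pm1}\,W_{n+1}\,x_{m,k}^{\mp1}\subseteq W_n\qquad\text{whenever }n\ge k.
$$

If $g\in G$ is a product of $\ell$ elements of the form $x_{m,k}^{\pm1}$, then applying this $\ell$ times gives $gW_{n+\ell}\,g^{-1}\subseteq W_n$ for all sufficiently large $n$. Since the $W_n$ decrease, (iii) follows.

**Each coordinate projection $\pi_i\colon G\to H_i$ is a quotient map.** By definition, $\pi_i(W_n)\subseteq V_{i,n}$. Conversely, every element of $V_{i,n}$ is some $h_{i,k}$, and it is then the image of $x_{n,k}\in W_n$. Hence

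$$
\pi_i(W_n)=V_{i,n}\qquad\text{for all }n.
$$

So the homomorphism $\pi_i$ is continuous and open, and the case $n=0$ shows that it is surjective. This proves (a). $\qquad\blacksquare$

## 3. Proof of (b)

The passage to completions is routine, as it is in [PU, §2]. We give it in full, using three textbook facts. Completion always refers to the two-sided uniformity.

- **(P1)** The completion of a separable metrizable group is a Polish group containing it as a dense subgroup.
- **(P2)** If $A$ and $B$ are Polish groups, every continuous homomorphism from a dense subgroup of $A$ to $B$ extends to a continuous homomorphism $A\to B$.
- **(P3)** The quotient of a Polish group by a closed normal subgroup is Polish.

For (P1) and (P2), see [AT, §3.6] and [BK, §§1.1–1.2]. For (P3), see [BK, Proposition 1.2.3].

Let $G$ be as in (a). By (P1), $\widehat G$ is Polish. Given a Polish group $P$, choose a countable dense subgroup $H\le P$ and a quotient map $\pi\colon G\to H$. By (P2), $\pi$ extends to a continuous homomorphism $\widehat\pi\colon\widehat G\to P$. Let

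$$q\colon \widehat G\to Q=\widehat G/\ker\widehat\pi$$

be the canonical map. Then $\widehat\pi=\alpha\circ q$ for a continuous homomorphism $\alpha\colon Q\to P$.

Since $\pi$ is a quotient map and $\ker\pi\subseteq\ker q$, we also have $q|_G=\beta\circ\pi$ for a continuous homomorphism $\beta\colon H\to Q$. By (P3) and (P2), $\beta$ extends to a continuous homomorphism $\beta\colon P\to Q$.

For $g\in G$ we have $\alpha(q(g))=\pi(g)$ and $\beta(\pi(g))=q(g)$. So $\alpha\circ\beta$ and $\beta\circ\alpha$ are the identity on the dense subgroups $\pi(G)\le P$ and $q(G)\le Q$ respectively, and hence everywhere. Thus $P$ is topologically isomorphic to the quotient $Q$ of $\widehat G$. $\qquad\blacksquare$

## 4. Two complements

Neither of the following is needed for the Theorem.

### Other classes of groups

The argument of Section 2 applies to any set-indexed family of countable metrizable groups. It therefore also treats several classes that have been handled by separate constructions. Recall that a topological group is *non-archimedean* if it has a neighbourhood base at $1$ consisting of subgroups. It is *SIN* if it has one consisting of conjugation-invariant sets.

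**Corollary.** *Let $\mathcal V$ be a variety of abstract groups. Let $\mathcal C$ be the class of all topological groups, all non-archimedean groups, or all SIN groups whose underlying group lies in $\mathcal V$. Then the countable metrizable members of $\mathcal C$ include a projectively universal one. Its completion is projectively universal among the Polish members of $\mathcal C$.*

*Proof.* In Section 2, keep only those $H_i$ that lie in $\mathcal C$. Then $G\in\mathcal V$, because $G$ is a subgroup of their product. In the non-archimedean case choose the $V_{i,n}$ to be subgroups, and in the SIN case choose them conjugation-invariant. This is possible because every sufficiently small neighbourhood $V_{i,n+1}$ satisfies (1). The $W_n$ inherit the chosen property, so $G\in\mathcal C$.

By density and continuity, $\widehat G$ satisfies the laws of $\mathcal V$. The closures of the $W_n$ form a neighbourhood base at $1$ in $\widehat G$, and they are subgroups, or conjugation-invariant, when the $W_n$ are. So $\widehat G\in\mathcal C$. Since $\mathcal C$ is closed under subgroups, Section 3 applies to every Polish $P\in\mathcal C$. $\qquad\blacksquare$

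In particular, this recovers the existence of projectively universal abelian and SIN Polish groups [SPW] and of projectively universal non-archimedean Polish groups [G].

### The group can be taken to be free

The group in Pestov's construction is algebraically free. One extra coordinate achieves this here. Let $F$ be the free group on letters $y_{m,k}$, where $m,k\in\mathbb N$. Let $N_n$ be the kernel of the endomorphism of $F$ that kills the letters with $m\ge n$ and fixes the others. These normal subgroups decrease, and their intersection is trivial because each word involves only finitely many letters.

In Section 2, replace $x_{m,k}$ by $(x_{m,k},y_{m,k})$ and replace $\prod_iV_{i,n}$ by $\bigl(\prod_iV_{i,n}\bigr)\times N_n$. Since $N_n$ is normal and contains every $y_{n,k}$, the proof is unchanged. The new generators form a free basis, since they project to a free basis of $F$.
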